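\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{THEO}{Theorem}[section]
\newtheorem{CORO}[THEO]{Corollary}
\newtheorem{LEMM}[THEO]{Lemma}
\newtheorem{DEFI}[THEO]{Definition}
\def\N{\mathbb{N}}
\def\R{\mathbb{R}}
\def\EE{\mathbb{E}}
\def\DD{\mathcal{D}}
\def\cA{\mathcal{A}}
\def\cB{\mathcal{B}}
\def\eps{\varepsilon}
\def\dens{\operatorname{dens}}
\def\co{\operatorname{co}}
\def\diam{\operatorname{diam}}
\def\nonSN{\operatorname{non}(\mathcal{SN})}
\def\addSN{\operatorname{add}(\mathcal{SN})}
\def\addN{\operatorname{add}(\mathcal{N})}
\def\cofN{\operatorname{cof}(\mathcal{N})}
\def\covM{\operatorname{cov}(\mathcal{M})}

\title{Unconditional sums and the weak Lebesgue property}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
Mart\'inez-Cervantes proved that $\ell_1$-sums preserve the weak Lebesgue property. We replace $\ell_1$ by an arbitrary space $E$ with a $1$-unconditional basis, countable or not. If $E$ is separable or has the Lebesgue property, or if the same is true of each summand, then an $E$-sum of nonzero spaces has the weak Lebesgue property exactly when $E$ and all the summands have it. Without these restrictions the equivalence is independent of ZFC. We also show that the weak Lebesgue property is a three-space property, and we determine when $c_0(\kappa)$, $\ell_p(\kappa)$, $L^1(\lambda)$ and $\mathcal C(K)^\ast$ have it. Finally, $L^1([0,1],X)$ has the weak Lebesgue property if $X$ has the Lebesgue property, but may fail it if $X$ has only the weak one.
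\end{abstract}
\maketitle

\section{Introduction}

Lebesgue's criterion for Riemann integrability has been known to fail in Banach spaces since the work of Graves \cite{Graves}. Alexiewicz and Orlicz \cite{AO} found that even weak continuity almost everywhere (a.e.) can be lost. One says that a Banach space $X$ has the Lebesgue property (LP) when all Riemann integrable functions $f\colon[0,1]\to X$ are continuous a.e., and the weak Lebesgue property (WLP) when they are all weakly continuous a.e. The second notion is due to Wang \cite{Wang}. Spaces with separable dual have the WLP. So do $L^1([0,1])$ \cite{WangWan} and, if $X$ has separable dual and the Radon--Nikod\'ym property, $L^1([0,1],X)$ \cite{CRS}.

Mart\'inez-Cervantes \cite[Theorem 2.13]{MC} proved that arbitrary $\ell_1$-sums preserve the WLP, and he observed that countable $c_0$-sums and $\ell_p$-sums do too. For the LP, Gaebler and Sar\i\ \cite[Proposition 4.4]{GS} obtained stability under Tsirelson sums. A sum of nonzero spaces $X_i$ with respect to a $1$-unconditional basis $(e_i)_{i\in\Gamma}$ of a space $E$ contains copies of $E$ and of every $X_i$. The strongest possible theorem on sums would therefore be a positive answer to this question:
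\begin{enumerate}
\item[] \textit{If $E$ and all the spaces $X_i$ have the WLP, must $(\bigoplus_{i\in\Gamma}X_i)_E$ have it?}
\end{enumerate}

Our main result, Theorem \ref{main}, gives a positive answer if $E$ is separable or has the LP, and for every $E$ if each $X_i$ is separable or has the LP. Under Martin's axiom it gives a positive answer with no restriction at all. On the other hand, the answer is negative for $E=c_0(\omega_1)$ in the Cohen model (Theorem \ref{counter}), so the unrestricted question is undecidable in ZFC.

These results are in Section 2, where the same method settles two other problems. The three-space problem for the WLP was raised in \cite{MC} and solved there for reflexive subspaces of density less than $\covM$. We solve it in general (Theorem \ref{three}). By \cite[Theorem 2.8]{MC}, the spaces $c_0(\kappa)$ and $\ell_p(\kappa)$, $1<p<\infty$, have the WLP for $\kappa<\covM$ and fail it for $\kappa\geq\nonSN$. We show that $\nonSN$ is the exact threshold (Theorem \ref{threshold}), which answers \cite[Problem 3.2]{Rod}.

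Section 3 deals with continuous sums. We construct a separable space $X$ with the WLP such that $L^p([0,1],X)$ fails it for all $1\le p<\infty$ (Theorem \ref{bochnerno}). When $X$ has the LP, we determine exactly when $L^p(\lambda,X)$ has the WLP (Theorem \ref{bochneryes}).

\subsection*{Terminology and Preliminaries}

We work with real Banach spaces. We write $B_X$ for the closed unit ball of $X$, $\dens(X)$ for its density character, $\mu$ for Lebesgue measure and $\EE$ for expectation. For $n\geq0$, let $\DD_n$ be the family of the $2^n$ open dyadic subintervals of $[0,1]$ of length $2^{-n}$, and let $\DD=\bigcup_n\DD_n$. The set of points of $[0,1]$ which are not dyadic rationals is denoted by $\Delta$. For $t\in\Delta$, $I_n(t)$ is the member of $\DD_n$ containing $t$.

The letter $E$ always stands for a Banach space with a normalized $1$-unconditional basis $(e_i)_{i\in\Gamma}$, where $\Gamma$ is any set. We view $E$ as a lattice of functions on $\Gamma$. The sum $(\bigoplus_{i\in\Gamma}X_i)_E$ consists of the families $x=(\pi_ix)_{i\in\Gamma}\in\prod_iX_i$ for which $|x|:=(\|\pi_ix\|)_{i\in\Gamma}$ belongs to $E$, and $\|x\|$ is the norm of $|x|$. For $A\subset\Gamma$, the projection $P_A$ replaces the coordinates outside $A$ by zero.

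Let $\mathcal F$ be a hereditary family of finite subsets of a set $A$ which contains the singletons. We denote by $Z(\mathcal F)$ the completion of $c_{00}(A)$ under the norm $\sup_{G\in\mathcal F}\sum_{a\in G}|x(a)|$, and by $(u_a)_{a\in A}$ its $1$-unconditional basis. We shall use the following fact.
\begin{enumerate}
\item[($\ast$)] If a bounded sequence $(x_k)$ in $Z(\mathcal F)$ is not weakly null, then there is $P\subset A$, all of whose finite subsets are in $\mathcal F$, such that $\limsup_k\sum_{a\in P}|x_k(a)|>0$.
\end{enumerate}
Indeed, the functions $A\to\{-1,0,1\}$ supported on such sets $P$ form a compact space $K$. The space $Z(\mathcal F)$ embeds isometrically in $\mathcal C(K)$ in the natural way, and bounded pointwise null sequences in $\mathcal C(K)$ are weakly null.

A set $A\subset\R$ is strongly null if, for every sequence of numbers $\eps_k>0$, it can be covered by intervals $L_k$ with $\mu(L_k)<\eps_k$. These sets form a $\sigma$-ideal $\mathcal{SN}$ contained in the ideal $\mathcal N$ of Lebesgue null sets.

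\begin{THEO}[\cite{Paw96}]\label{paw}
If $A\subset\R$ is not strongly null, then $A+F\notin\mathcal N$ for some closed set $F\in\mathcal N$.
\end{THEO}

For an ideal $\mathcal I$ on $\R$, $\operatorname{non}(\mathcal I)$ is the least size of a set outside $\mathcal I$, $\operatorname{add}(\mathcal I)$ is the least size of a subfamily whose union is outside $\mathcal I$, and $\operatorname{cof}(\mathcal I)$ is the least size of a cofinal subfamily. The least number of meager sets covering $\R$ is $\covM$. One has
$$\aleph_1\leq\addN\leq\addSN\leq\nonSN\leq\cofN\leq\mathfrak c,\qquad\covM\leq\nonSN,$$
and Martin's axiom makes all these cardinals, apart from $\aleph_1$, equal to $\mathfrak c$; see \cite{BJ}.

It is also consistent that $\addSN=\aleph_1<\nonSN$. For example, after adding $\aleph_{\omega_1}$ Cohen reals to a model of GCH we have $\covM=\mathfrak c=\aleph_{\omega_1}$, so $\R$ is a union of $\aleph_1$ sets of size less than $\nonSN$. By \cite{Paw90}, the relation $\addSN=\aleph_1<\nonSN$ holds as well in the usual Cohen model, where $\mathfrak c=\aleph_2$.

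The next statement is \cite[Lemma 2.9]{MC} for the projections $x\mapsto\chi_Ax$ of $L^1(\lambda,X)$; see also \cite{CRS,WangWan}. That lemma applies because $\|\chi_Ax\|+\|\chi_By\|\leq\frac12(\|x+y\|+\|x-y\|)$ for disjoint $A$ and $B$.

\begin{THEO}[\cite{MC}]\label{ui}
Let $\lambda$ be a probability measure and let $f\colon[0,1]\to L^1(\lambda,X)$ be Riemann integrable. Then, for almost every $t$, the sequence $(f(t_n))$ is uniformly integrable whenever $t_n\to t$.
\end{THEO}

\section{Stability of the weak Lebesgue property}

We first replace functions by families of sets, which are easier to modify. A related use of the dyadic tree for the LP is due to Haydon and Odell and to Pizzotti; see \cite[Section 2]{GS}.

\begin{DEFI}
A Riemann system in $X$ is a family $C=(C_I)_{I\in\DD}$ of bounded symmetric subsets of $X$ containing $0$ such that $C_J\subset C_I$ whenever $J\subset I$ and
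$$\rho_n(C):=\sup\Big\{2^{-n}\Big\|\sum_{I\in\DD_n}x_I\Big\|: x_I\in C_I\Big\}\longrightarrow0.$$
A sequence along $t\in\Delta$ is a sequence $(x_n)_{n\ge0}$ with $x_n\in C_{I_n(t)}$. We denote by $S(C)$, respectively $T(C)$, the set of points along which some sequence is not weakly null, respectively not norm null.
\end{DEFI}

Separating the left and right halves of the intervals shows that $\rho_{n+1}(C)\leq\rho_n(C)$. These numbers do not change when each $C_I$ is replaced by its convex hull. An operator $Q$ takes a Riemann system $C$ to a Riemann system $QC=(Q(C_I))_I$.

A subsequence of a sequence along $t$ is again a sequence along $t$. Hence $t\in S(C)$ if and only if there are $x^\ast\in X^\ast$ and a sequence along $t$ with $x^\ast(x_n)>1$ for all $n$. Likewise $T(C)=\bigcup_{\eps>0}T_\eps(C)$, where $t\in T_\eps(C)$ means that every $C_{I_n(t)}$ contains a vector of norm greater than $\eps$.

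\begin{LEMM}\label{systems}
A Banach space $X$ has the WLP if and only if $S(C)$ is null for every Riemann system $C$ in $X$. If $X$ has the LP, then $T(C)$ is null for every such $C$.
\end{LEMM}

\begin{proof}
If $f$ is Riemann integrable, then $C_I=f(I)-f(I)$ defines a Riemann system, and $S(C)$ is the set of points of $\Delta$ where $f$ is not weakly continuous. This proves the sufficiency of the condition.

Now let $C$ be a Riemann system and choose a sequence $(x_{t,n})_n$ along each $t\in\Delta$. Take pairwise disjoint Cantor sets $K_I\subset I$, $I\in\DD$, of measure zero. Let $g\colon[0,1]\to X$ vanish outside $\bigcup_IK_I$ and map $K_I$ onto $\{x_{t,n}:t\in I\cap\Delta\}$ for each $I\in\DD_n$.

Fix $n$, and let $K$ consist of the endpoints of the intervals in $\DD_n$ together with the sets $K_J$ for $\mu(J)>2^{-n}$. Then $K$ is compact and null, and $g(I\setminus K)\subset C_I$ for $I\in\DD_n$. In a Riemann sum of $g$, the total length of the intervals meeting $K$ tends to zero with the mesh. The other intervals contribute a vector of $2^{-n}\sum_{I\in\DD_n}\co(C_I)$, whose norm is at most $\rho_n(C)$. As $g$ is bounded and $n$ is arbitrary, $g$ is Riemann integrable with integral zero.

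For $t\in\Delta\setminus\bigcup_IK_I$ we have $g(t)=0$ and $x_{t,n}=g(s_n)$ for some points $s_n\to t$. So $(x_{t,n})_n$ is weakly null for almost every $t$ if $X$ has the WLP, and norm null for almost every $t$ if $X$ has the LP. It remains to apply this to sequences witnessing that $t\in S(C)$, or that $t\in T(C)$.
\end{proof}

\begin{THEO}\label{three}
Let $Y$ be a closed subspace of a Banach space $X$. If $Y$ and $X/Y$ have the WLP, then so does $X$.
\end{THEO}

\begin{proof}
Let $Q$ be the quotient map and $C$ a Riemann system in $X$. We may assume that the sets $C_I$ are convex. Put $C'_I=Y\cap(C_I+2^{-n}B_X)$ for $I\in\DD_n$. This is a Riemann system in $Y$, since $\rho_n(C')\leq\rho_n(C)+2^{-n}$.

Let $t\in S(C)\setminus S(QC)$, and take $x^\ast$ and $(x_n)$ along $t$ with $x^\ast(x_n)>1$. Since $(Qx_n)$ is weakly null, Mazur's theorem gives $z_n\in\co\{x_k:k\geq n\}\subset C_{I_n(t)}$ with $\|Qz_n\|<2^{-n}$. Choose $y_n\in Y$ with $\|y_n-z_n\|<2^{-n}$. Then $y_n\in C'_{I_n(t)}$ and $\liminf_nx^\ast(y_n)\geq1$. Thus $S(C)\subset S(QC)\cup S(C')$, and Lemma \ref{systems} applies.
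\end{proof}

The next lemma rests on the classical connection between strongly null sets and infinitely often equal sequences (see \cite[Chapter 8]{BJ}).

\begin{LEMM}\label{few}
Let $C$ be a Riemann system in $X$ and let $H\subset X^\ast$ have cardinality less than $\nonSN$. Then $\bigcup_{x^\ast\in H}S(x^\ast C)$ is null.
\end{LEMM}

\begin{proof}
We may assume that $H$ is closed under multiplication by positive integers. Set $\cA_n(x^\ast)=\{I\in\DD_n:\sup x^\ast(C_I)>1\}$, so that $2^{-n}|\cA_n(x^\ast)|\leq\|x^\ast\|\rho_n(C)$. Choose $n_k$ with $\rho_{n_k}(C)\leq4^{-k}$.

Identify the product of the power sets of the $\DD_{n_k}$ homeomorphically with a compact subset of $\R$. There are $\eps_k>0$ such that two of its points at distance less than $\eps_k$ have the same $k$th coordinate. The set $A=\{(\cA_{n_k}(x^\ast))_k:x^\ast\in H\}$ is strongly null. By splitting $\N$ into infinitely many infinite sets, we find intervals $L_k$ with $\mu(L_k)<\eps_k$ which cover each point of $A$ infinitely often. Hence some sequence $(\cB_k)$, with $\cB_k\subset\DD_{n_k}$, agrees with each member of $A$ in infinitely many coordinates.

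If $t$ is in the union under consideration, there is $x^\ast\in H$ with $I_n(t)\in\cA_n(x^\ast)$ for all $n$. So there are infinitely many $k$ such that $t\in\bigcup\cB_k$ and $\mu(\bigcup\cB_k)\leq2^{-k}$. By the Borel--Cantelli lemma, such points form a null set.
\end{proof}

\begin{THEO}\label{threshold}
If $\dens(X^\ast)<\nonSN$, then $X$ has the WLP. For $1<p<\infty$, each of the spaces $c_0(\kappa)$ and $\ell_p(\kappa)$ has the WLP if and only if $\kappa<\nonSN$.
\end{THEO}

\begin{proof}
If $H$ is dense in $X^\ast$, then $S(C)=\bigcup_{x^\ast\in H}S(x^\ast C)$, so Lemmas \ref{systems} and \ref{few} give the positive assertions. The failure of the WLP for $\kappa\geq\nonSN$ is \cite[Theorem 2.8(2)]{MC}.
\end{proof}

We turn to sums. The following estimate comes from the usual diagonal argument for unconditional bases (compare \cite[Proposition 1.c.8]{LT}).

\begin{LEMM}\label{diag}
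Let $C$ be a Riemann system in $(\bigoplus_{i\in\Gamma}X_i)_E$. Let $\cA_1,\dots,\cA_m$ be disjoint subsets of $\DD_n$ and let $z_j=\sum_{I\in\cA_j}x_I$, where $x_I\in C_I$. Then
$$\big\|\,|z_1|\vee\dots\vee|z_m|\,\big\|\leq2^n\rho_n(C).$$
\end{LEMM}

\begin{proof}
Partition $\Gamma$ into sets $A_1,\dots,A_m$ such that $|z_j|$ attains the maximum on $A_j$. The left-hand side is the norm of
$$\sum_jP_{A_j}z_j=2^{-m}\sum_{\theta\in\{-1,1\}^m}\Big(\sum_j\theta_jP_{A_j}\Big)\Big(\sum_l\theta_lz_l\Big).$$
Each $\sum_j\theta_jP_{A_j}$ is an isometry, and $\|\sum_l\theta_lz_l\|\leq2^n\rho_n(C)$.
\end{proof}

Weak convergence in a sum is usually stronger than coordinatewise weak convergence. If $E$ has the WLP, the difference matters only on a null set, whatever the summands are.

\begin{THEO}\label{reduction}
Suppose that $E$ has the WLP, and let $C$ be a Riemann system in $X=(\bigoplus_{i\in\Gamma}X_i)_E$. Then $S(C)\setminus\bigcup_{i\in\Gamma}S(\pi_iC)$ is null. In particular, a Riemann integrable function $f\colon[0,1]\to X$ is weakly continuous at almost every point at which all the functions $\pi_if$ are weakly continuous.
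\end{THEO}

\begin{proof}
For $I\in\DD_n$, let $C'_I\subset E$ consist of the vectors $\pm\frac1M(v_1+\dots+v_M)$ such that $M\geq2^{n+1}$, the $v_k$ have pairwise disjoint supports, and $0\leq v_k\leq|x_k|$ for some $x_k\in C_I$. These sets are bounded and symmetric, contain $0$, and satisfy $C'_J\subset C'_I$ for $J\subset I$.

Take $w_I\in C'_I$ for $I\in\DD_n$. Let $V_I$ be independent random vectors, with $V_I$ chosen uniformly from the list $v_1,\dots,v_M$ defining $w_I$. Then $\EE V_I=|w_I|$. For a fixed $i\in\Gamma$, each event $V_I(i)\neq0$ has probability at most $2^{-n-1}$. Therefore
$$\EE\max_IV_I(i)\geq\sum_I\EE V_I(i)\cdot\mathbb P\big(V_J(i)=0\text{ for all }J\neq I\big)\geq\frac12\sum_I|w_I(i)|.$$
Together with Lemma \ref{diag}, this yields
$$\Big\|\sum_Iw_I\Big\|\leq2\,\EE\Big\|\bigvee_IV_I\Big\|\leq2^{n+1}\rho_n(C).$$
So $C'$ is a Riemann system in $E$, and $S(C')$ is null.

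Let $t\in S(C)\setminus\bigcup_iS(\pi_iC)$, and take $x^\ast$ and $(x_k)$ along $t$ with $x^\ast(x_k)>1$. The sequence $(P_Ax_k)_k$ is weakly null for each finite $A$, and each $x_k$ is the norm limit of its projections onto finite sets. After passing to a subsequence, we can thus find pairwise disjoint finite sets $A_k$ with $x^\ast(P_{A_k}x_k)>1/2$.

The formula $\varphi(v)=\sum_i\|x^\ast|_{X_i}\|\,v(i)$ defines a functional on $E$ of norm at most $\|x^\ast\|$. The vectors $v_k=|P_{A_k}x_k|$ satisfy $\varphi(v_k)>1/2$. Their average over $n\leq k<n+2^{n+1}$ lies in $C'_{I_n(t)}$, and $\varphi$ exceeds $1/2$ on it. Hence $t\in S(C')$.
\end{proof}

It remains to control the union of the sets $S(\pi_iC)$, of which there may be uncountably many. For this we need a property stronger than being null.

\begin{DEFI}
Let $C$ be a Riemann system and $\delta>0$. A set $F\subset\Delta$ is $\delta$-rigid for $C$ if, for every $n$ and every family $\cA\subset\DD_n$ of intervals meeting $F$, there are $x_I\in C_I$ with $\|\sum_{I\in\cA}x_I\|\geq\delta|\cA|$. A countable union of such sets, with possibly different values of $\delta$, is called $\sigma$-rigid.
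\end{DEFI}

Subsets of $\sigma$-rigid sets are $\sigma$-rigid, and so is every singleton contained in $S(C)$.

\begin{LEMM}\label{union}
Suppose that $E$ has the WLP, and let $C$ be a Riemann system in $(\bigoplus_{i\in\Gamma}X_i)_E$. If $F_i$ is $\sigma$-rigid for $\pi_iC$ for each $i\in\Gamma$, then $\bigcup_iF_i$ is null.
\end{LEMM}

\begin{proof}
Inserting empty sets where necessary, write $F_i=\bigcup_mF_{i,m}$ with $F_{i,m}$ being $\frac1m$-rigid. We may thus assume that all the $F_i$ are $\delta$-rigid for the same $\delta$. Put
$$C'_I=\{0\}\cup\{\pm e_i:F_i\cap I\neq\emptyset\}.$$
Given $w_I\in C'_I$ for $I\in\DD_n$, let $\cA_i=\{I:w_I=\pm e_i\}$. By rigidity there are $x_I\in C_I$ such that $z_i=\sum_{I\in\cA_i}x_I$ satisfies $\|\pi_iz_i\|\geq\delta|\cA_i|$. Then $\delta|\sum_Iw_I|\leq\bigvee_i|z_i|$, so Lemma \ref{diag} gives $\rho_n(C')\leq\rho_n(C)/\delta$. Hence $C'$ is a Riemann system in $E$. Constant sequences show that $\bigcup_iF_i\subset S(C')$.
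\end{proof}

\begin{LEMM}\label{rigid}
Suppose that $X$ is separable and has the WLP, or that $X$ has the LP. Then $S(C)$ is $\sigma$-rigid for every Riemann system $C$ in $X$.
\end{LEMM}

\begin{proof}
Assume the contrary. Then there are $\eps>0$, a set $S\subset S(C)$ which is not $\sigma$-rigid, and functionals $x_t^\ast\in B_{X^\ast}$ such that $\sup x_t^\ast(C_{I_n(t)})>\eps$ for all $t\in S$ and all $n$.

In the separable case, give $S$ the topology induced by the map $t\mapsto(t,x_t^\ast)$ into $[0,1]\times(B_{X^\ast},\mathrm{weak}^\ast)$. In the other case, give it the usual topology. Both are second countable, so the union of the open $\sigma$-rigid subsets of $S$ is $\sigma$-rigid. After removing this union, $S$ is nonempty and has no nonempty open $\sigma$-rigid subset.

Call $(U,L)$ a \emph{cell} if $L\in\DD$, the set $U\subset S\cap L$ is nonempty and open in $S$, and there is $x\in C_L$ with $\|x\|>\eps$. In the separable case we also require this $x$ to satisfy $x_t^\ast(x)>\eps$ for all $t\in U$. Every nonempty open subset of $S\cap L$ contains a set $U$ such that $(U,L)$ is a cell.

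\textbf{Claim:} \textit{Let $(U,L)$ be a cell and $\delta>0$. For all large $m$ there are cells $(U_j,L_j)$, $1\leq j\leq2^m$, not necessarily distinct, with $U_j\subset U$, $L_j\subset L$ and $2^{-m}\sum_jC_{L_j}\subset2\delta B_X$.}

Since $U$ is not $\delta$-rigid, there are $n$ and a nonempty family $\cA\subset\DD_n$ of intervals meeting $U$ with $\sum_{I\in\cA}C_I\subset\delta|\cA|B_X$. For each $I\in\cA$ we have $I\cap L\in\DD$, and there is a cell $(U',I\cap L)$ with $U'\subset U$. Run through these cells cyclically until $2^m$ have been listed. The corresponding sum consists of complete rounds and fewer than $|\cA|$ further terms, which are uniformly bounded. The Claim follows.

Start with any cell, and at each stage apply the Claim, with a common $m$, to all the cells of the previous stage. We get integers $0=n_0<n_1<\cdots$ and cells $(U_J,L_J)$, for $J\in\bigcup_k\DD_{n_k}$, such that $U_J$ and $L_J$ decrease as $J$ decreases and
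$$2^{-n_k}\sum_{J\in\DD_{n_k}}C_{L_J}\subset\frac1kB_X\qquad(k\geq1).$$
For $I\in\DD$, put $C'_I=C_{L_J}$, where $J$ is the smallest member of $\bigcup_k\DD_{n_k}$ containing $I$. Then $C'$ is a Riemann system and $T(C')=\Delta$. This is impossible if $X$ has the LP.

In the separable case, fix $s\in\Delta$, write $J_k=I_{n_k}(s)$ and pick $t_k\in U_{J_k}$. Let $x^\ast$ be a weak$^\ast$ cluster point of $(x^\ast_{t_k})$. Since $t_l\in U_{J_k}$ for $l\geq k$, we have $\sup x^\ast(C'_{J_k})\geq\eps$ for every $k$. Thus $S(C')=\Delta$, contrary to the WLP.
\end{proof}

We can now prove the main result. Since $\ell_1(\Gamma)$ has the LP, case (2) contains \cite[Theorem 2.13]{MC}.

\begin{THEO}\label{main}
Let $E$ have a normalized $1$-unconditional basis $(e_i)_{i\in\Gamma}$, and let $X_i$, $i\in\Gamma$, be nonzero Banach spaces. Assume one of the following:
\begin{enumerate}
\item $E$ is separable or, more generally, $|\Gamma|<\addN$;
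\item $E$ has the LP;
\item each $X_i$ is separable or has the LP;
\item $\addN=\cofN$.
\end{enumerate}
Then $(\bigoplus_{i\in\Gamma}X_i)_E$ has the WLP if and only if $E$ and all the spaces $X_i$ have the WLP.
\end{THEO}

\begin{proof}
The WLP passes to subspaces, so the condition is necessary. For the converse, let $C$ be a Riemann system in the sum. Each $S_i=S(\pi_iC)$ is null. By Lemma \ref{systems} and Theorem \ref{reduction}, it suffices to show that $\bigcup_iS_i$ is null. This is immediate in case (1). In case (3) it follows from Lemmas \ref{union} and \ref{rigid}.

In case (2), fix $\eps>0$ and set $D_i=S_i\cap T_\eps(\pi_iC)$. We have to show that $D=\bigcup_iD_i$ is null. Let $\cB$ be the family of those $J\in\DD$ for which $D\cap J$ is not null. Each $J\in\cB$ meets $D_i$ for infinitely many $i$. So we can choose distinct indices $i(J)$ and vectors $y_J\in C_J$, for $J\in\cB$, with $|y_J|\geq\eps e_{i(J)}$. Put
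$$C'_I=\{0\}\cup\{\pm e_{i(J)}:J\in\cB,\ J\subset I\}.$$
As the indices are distinct, Lemma \ref{diag} gives $\rho_n(C')\leq\rho_n(C)/\eps$. The LP of $E$ implies that $T(C')$ is null. Finally, $D\setminus T(C')$ is contained in the null set $\bigcup_{J\in\DD\setminus\cB}(D\cap J)$.

In case (4), let $\{N_\alpha:\alpha<\addN\}$ be cofinal in $\mathcal N$. If $\bigcup_iS_i$ is not null, we can recursively choose indices $i_\alpha$ and points
$$t_\alpha\in S_{i_\alpha}\setminus\Big(N_\alpha\cup\bigcup_{\beta<\alpha}S_{i_\beta}\Big)\qquad(\alpha<\addN).$$
The indices $i_\alpha$ are distinct, and the set of all the points $t_\alpha$ is not null. This contradicts Lemma \ref{union}, applied with $F_{i_\alpha}=\{t_\alpha\}$ and with the other $F_i$ empty.
\end{proof}

Combining case (3) with Theorem \ref{threshold}, we obtain:

\begin{CORO}
Let $1<p<\infty$. The $c_0$-sum or $\ell_p$-sum of $\kappa$ nonzero separable spaces with the WLP has the WLP if and only if $\kappa<\nonSN$.
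\end{CORO}

The next theorem shows that the assumptions of Theorem \ref{main} cannot all be dropped.

\begin{THEO}\label{counter}
There is a family of $\addSN$ Banach spaces with the WLP whose $c_0$-sum fails the WLP.
\end{THEO}

\begin{proof}
Call a finite set $G\subset\R$ admissible if $|G|\diam(G)\leq1$. For $A\subset\R$, let $Z_A=Z(\mathcal F)$, where $\mathcal F$ is the family of admissible subsets of $A$.

We first show that $Z_A$ has the WLP when $A$ is strongly null. Let $C$ be a Riemann system in $Z_A$. Every infinite set has a finite subset which is not admissible, so ($\ast$) gives $S(C)=\bigcup_{\eps>0}\bigcup_{a\in A}T_\eps(\pi_aC)$. Fix $\eps>0$ and an interval $L$ with $\mu(L)\leq2^{-n}$. Suppose that exactly $m$ intervals $I\in\DD_n$ meet $D_L=\bigcup_{a\in A\cap L}T_\eps(\pi_aC)$. For each of them, choose $a_I\in A\cap L$ and $x_I\in C_I$ with $x_I(a_I)>\eps$. The points $a_I$ form an admissible set. Grouping the $x_I$ according to the value of $a_I$ and applying Lemma \ref{diag}, we get $m\eps\leq2^n\rho_n(C)$. So $D_L$ has outer measure at most $\rho_n(C)/\eps$. Now choose $(n_k)$ with $\sum_k\rho_{n_k}(C)$ arbitrarily small, and cover $A$ by intervals $L_k$ with $\mu(L_k)<2^{-n_k}$. It follows that $\bigcup_{a\in A}T_\eps(\pi_aC)$ is null, as required.

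Take pairwise disjoint nonempty strongly null sets $A_i$, $i<\addSN$, whose union $A$ is not strongly null. Theorem \ref{paw} provides a closed null set $F$ with $A+F\notin\mathcal N$. Replacing $F$ by a translate of a compact part of it, we may assume that $F$ is compact and that $(A+F)\cap\Delta$ is not null. In $(\bigoplus_iZ_{A_i})_{c_0}$, put
$$C_I=\{0\}\cup\{\pm u_a:a\in A,\ (a+F)\cap I\neq\emptyset\}.$$
By the definition of the norm,
$$\rho_n(C)\leq\sup\big\{\mu(G+F+[-2^{-n},2^{-n}]):G\text{ admissible}\big\}.$$
The function $\phi(r)=\mu(F+[-r,r])$ tends to zero as $r\to0$. Given $l\in\N$, an admissible set has at most $l$ points or has diameter at most $1/l$. Hence
$$\rho_n(C)\leq\max\{l\phi(2^{-n}),\ \phi(2^{-n}+1/l)\}.$$
Letting first $n$ and then $l$ tend to infinity, we see that $C$ is a Riemann system. Since $S(C)\supset(A+F)\cap\Delta$, the sum fails the WLP.
\end{proof}

\begin{CORO}
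Consider the assertion that $(\bigoplus_iX_i)_E$ has the WLP whenever $E$ and all the $X_i$ have it. It is true if $\addN=\cofN$ and false if $\addSN<\nonSN$. In particular it is independent of ZFC, already for $E=c_0(\omega_1)$.
\end{CORO}

\begin{proof}
Combine Theorems \ref{main}, \ref{counter} and \ref{threshold} with the consistency results recalled in the Introduction.
\end{proof}

We do not know whether the assertion is equivalent to an equality between standard cardinal invariants.

\section{The weak Lebesgue property does not pass to Bochner spaces}

The space $L^1([0,1],X)$ is the continuous counterpart of an $\ell_1$-sum of copies of $X$. Here the analogue of Theorem \ref{main} fails in ZFC, even for separable spaces.

\begin{THEO}\label{bochnerno}
There is a separable Banach space $X$ with a $1$-unconditional basis and the WLP such that $L^p([0,1],X)$ fails the WLP for every $1\leq p<\infty$.
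\end{THEO}

\begin{proof}
For $J,J'\in\DD$, write $J\prec J'$ if $\mu(J')<\mu(J)$ and $\inf J\leq\inf J'$. Let $X=Z(\mathcal F)$, where $\mathcal F$ is the family of finite chains of this partial order.

Let $C$ be a Riemann system in $X$. The countable union $\bigcup_{J\in\DD}S(\pi_JC)$ is null. If $t\in S(C)$ lies outside it, then ($\ast$) gives $\eps>0$, a coordinatewise null sequence $(x_{t,k})_k$ along $t$ and a chain $P_t$, necessarily infinite, such that
$$\sum_{J\in P_t}|x_{t,k}(J)|>2\eps\quad\text{for all }k.$$
To prove that $X$ has the WLP, it is enough to show that the set $S_\eps$ of points for which this holds with a given $\eps$ is null.

The sets $H_t=\bigcup_{J\in P_t}[0,\inf J]$ are totally ordered by inclusion. If $H_s\subset H_t$, then each member of $P_s$ precedes all but finitely many members of $P_t$. Let $t_1,\dots,t_m\in S_\eps$ lie in different intervals of $\DD_n$, numbered so that $H_{t_1}\subset\dots\subset H_{t_m}$. Since the sequences are coordinatewise null, we can successively choose $y_j=x_{t_j,k_j}$ with $k_j\geq n$ and finite sets $G_j\subset P_{t_j}$ such that $\sum_{J\in G_j}|y_j(J)|>\eps$ and every member of $G_1\cup\dots\cup G_{j-1}$ precedes every member of $G_j$. The union of the $G_j$ is a chain, so Lemma \ref{diag} gives $m\eps\leq2^n\rho_n(C)$. Thus $S_\eps$ has outer measure at most $\rho_n(C)/\eps$ for every $n$, and it is null.

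We now construct a Riemann system in $L^p([0,1],X)$. Let $n_k=1+\dots+k$. Label the intervals of $\DD_{n_k}$ from left to right as $J_s$, where $s$ runs in lexicographic order through the sequences $(s_1,\dots,s_k)$ with $1\leq s_j\leq2^j$. Then $J_{s'}\subset J_s$ exactly when $s'$ extends $s$. Let $\sigma_j$ be independent uniformly distributed random permutations of $\{1,\dots,2^j\}$, defined on $[0,1]$. Write $\sigma(s)=(\sigma_1(s_1),\dots,\sigma_k(s_k))$, and put
$$g_s=u_{J_{\sigma(s)}}\in L^p([0,1],X),\qquad C_I=\{0\}\cup\{\pm g_s:J_s\subset I\}.$$

Fix a sequence $r$ of length $k-1$ and let $N=2^k$. For $1\leq j\leq N$, let $s^j$ extend $(r,j)$. Enumerate $\{1,\dots,N\}$ as $j_1,\dots,j_N$ so that the lengths of $s^{j_1},\dots,s^{j_N}$ are nondecreasing. A chain among the intervals $J_{\sigma(s^j)}$ determines an increasing subsequence of $\sigma_k(j_1),\dots,\sigma_k(j_N)$. If $\Lambda$ is the greatest length of such a subsequence, then $\|\sum_j\theta_jg_{s^j}\|_X\leq\Lambda$ pointwise for all $\theta_j\in\{-1,0,1\}$. With $m=\lceil4\sqrt N\rceil$, the standard union bound gives
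$$\mathbb P(\Lambda\geq m)\leq\binom Nm\frac1{m!}\leq\Big(\frac{e^2N}{m^2}\Big)^m\leq2^{-m}.$$
So $\|\Lambda\|_p\leq m+N2^{-m/p}$. Averaging over $r$, we obtain $\rho_{n_k}(C)\leq m/N+2^{-m/p}$, which tends to zero. Hence $C$ is a Riemann system.

For $t\in\Delta$, the intervals $J_{\sigma(s)}$ with $t\in J_s$ are nested, so they always form a chain. The corresponding functions $g_s$ are therefore isometrically equivalent to the unit vector basis of $\ell_1$. Thus $S(C)=\Delta$.
\end{proof}

There is no such example among spaces with the LP. The proof needs a lemma, in which we compactify a ball in the manner of the Krivine--Maurey types \cite{KM}. We write $d(y,F)$ for the norm distance from $y$ to $F$.

\begin{LEMM}\label{tight}
Let $Y$ have the LP, and let $(F_n)$ be an increasing sequence of finite-dimensional subspaces with dense union. Let $(\nu_n)$ be symmetric finitely supported probabilities on $RB_Y$, where $R>0$. Suppose that all the limits in the recursion
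\begin{equation}\label{phi}
\Phi_0(x)=\|x\|,\qquad\Phi_{k+1}(x)=\lim_n\int\Phi_k(x+y)\,d\nu_n(y)\qquad(x\in Y)
\end{equation}
exist, and that $\liminf_M\Phi_M(0)/M=0$. Then $\int d(y,F_n)\,d\nu_n(y)\to0$.
\end{LEMM}

\begin{proof}
Each $\Phi_k$ is convex and $1$-Lipschitz. Consider the functions $d_m=d(\cdot,F_m)$ and $y\mapsto\Phi_k(x\pm y)$, with $x$ in a countable dense subset of $Y$. They are bounded on $RB_Y$ and separate its points. Taking them as coordinates, we map $RB_Y$ continuously and injectively onto a dense subset of a compact metric space $K$, and we regard it as a subset of $K$. These functions extend continuously to $K$. By uniform approximation, so does $y\mapsto\Phi_k(x\pm y)$ for every $x\in Y$.

If the conclusion fails, a subsequence of $(\nu_n)$ converges weak$^\ast$ to a probability $\nu$ on $K$ with
\begin{equation}\label{escape}
\inf_m\int d_m\,d\nu>0.
\end{equation}
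There is a map $\psi\colon(0,1)\to K$ with distribution $\nu$ which is continuous outside a countable set. To get it, lift $\nu$ through a continuous surjection from the Cantor set onto $K$, and compose the surjection with the quantile function of the lifted measure.

For $I\in\DD_n$, let $A_I$ be the nonempty set of points of $RB_Y$ whose distance in $K$ to $\psi(I)$ is less than $2^{-n}$. If $y_I\in A_I$ for all $I\in\DD$, then $y_{I_n(t)}\to\psi(t)$ in $K$ whenever $\psi$ is continuous at $t\in\Delta$. Consequently,
\begin{equation}\label{equi}
2^{-n}\sum_{I\in\DD_n}h(y_I)\longrightarrow\int h\,d\nu\qquad(h\in\mathcal C(K)).
\end{equation}

We claim that $C_I=\frac12(A_I-A_I)$ defines a Riemann system. Otherwise there are $y_I,y'_I\in A_I$ such that the vectors $z_n=2^{-n-1}\sum_{I\in\DD_n}(y_I-y_I')$ satisfy $\inf_n\|z_n\|>0$. By convexity,
$$\Phi_k(x\pm z_n)\leq2^{-n-1}\sum_{I\in\DD_n}\big(\Phi_k(x\pm y_I)+\Phi_k(x\mp y'_I)\big).$$
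The right-hand side tends to $\Phi_{k+1}(x)$, by \eqref{phi}, \eqref{equi} and the symmetry of the $\nu_n$. So we can extract a subsequence $(w_l)_{l\geq1}$ of $(z_n)$ such that
$$\Phi_k(x\pm w_l)\leq\Phi_{k+1}(x)+2^{-l}$$
whenever $k\leq l$ and $x$ is a combination of $w_1,\dots,w_{l-1}$ with coefficients in $\{-1,0,1\}$. Applying this $M$ times, we get
$$\|\pm w_{l_1}\pm\dots\pm w_{l_M}\|\leq\Phi_M(0)+1\qquad(M\leq l_1<\dots<l_M).$$
It follows that a signed sum of at most $N$ different terms of $(w_l)$ has norm at most $N(\Phi_M(0)+1)/M+2MR$, for every $M$. Reindex the sequence as $(w_J)_{J\in\DD}$. Since $\liminf_M\Phi_M(0)/M=0$, the sets $C'_I=\{0\}\cup\{\pm w_J:J\subset I\}$ form a Riemann system. But $T(C')=\Delta$, contrary to the LP. This proves the claim.

By Lemma \ref{systems}, the norm diameters of the decreasing sets $A_{I_n(t)}$ tend to zero for almost every $t$. If moreover $\psi$ is continuous at $t$, then any sequence $y_n\in A_{I_n(t)}$ converges in norm and tends to $\psi(t)$ in $K$, so $\psi(t)\in RB_Y$. Therefore $d_m(\psi(t))\to0$ a.e., which contradicts \eqref{escape}.
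\end{proof}

\begin{THEO}\label{bochneryes}
Let $X\neq\{0\}$ have the LP, let $(\Omega,\Sigma,\lambda)$ be a probability space and let $1\leq p<\infty$. Then $L^p(\lambda,X)$ has the WLP if and only if $\dens(L^1(\lambda))<\nonSN$.
\end{THEO}

\begin{proof}
The cardinal $\kappa=\nonSN$ has uncountable cofinality because $\mathcal{SN}$ is a $\sigma$-ideal. So if $\dens(L^1(\lambda))\geq\kappa$, Maharam's theorem gives a set of positive measure carrying $\kappa$ independent random signs for the normalized measure. By Khintchine's inequality, $L^p(\lambda,X)$ contains a copy of $\ell_2(\kappa)$, and it fails the WLP by Theorem \ref{threshold}.

Suppose now that $\dens(L^1(\lambda))<\kappa$, and consider first $p=1$. Let $f\colon[0,1]\to L^1(\lambda,X)$ be Riemann integrable and put $C_I=\co(f(I)-f(I))$. We may assume that these sets lie in the unit ball. For $x\in L^1(\lambda,X)$ and $R\in\N$, write $x^R=x\chi_{\{\omega:\|x(\omega)\|\leq R\}}$.

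\textbf{Claim:} \textit{Let $R\in\N$ and $\eps>0$. For almost every $t$ there are $n$ and a finite-dimensional subspace $F\subset X$ such that $\int d(x^R,F)\,d\lambda\leq\eps$ for all $x\in C_{I_n(t)}$.}

Let $\cB$ be the family of intervals $I\in\DD$ such that no $F$ works for $C_I$. If the Claim fails, there is $\beta>0$ with $|\cB\cap\DD_n|\geq\beta2^n$ for all $n$. Recursively choose increasing finite-dimensional spaces $F_n$ and functions $x_I\in C_I$ such that $\int d(x_I^R,F_n)\,d\lambda>\eps$ for $I\in\cB\cap\DD_n$. Set $x_I=0$ for $I\notin\cB$. Each $x_I$ may be taken separably valued. By enlarging the spaces $F_n$ during the recursion, we can thus ensure that all the $x_I$ take values in $Y=\overline{\bigcup_nF_n}$. For $\omega\in\Omega$, define
$$\tau_n^\omega=2^{-n-1}\sum_{I\in\DD_n}\big(\delta_{x_I^R(\omega)}+\delta_{-x_I^R(\omega)}\big).$$

There are convex combinations $\nu_n^\omega\in\co\{\tau_l^\omega:l\geq n\}$, with coefficients independent of $\omega$, for which all the limits $\Phi_k^\omega$ in \eqref{phi} exist for almost every $\omega$. Indeed, by Mazur's theorem in $L^2(\lambda)$, every uniformly bounded sequence of measurable functions has convex combinations of its tails which converge a.e. This convergence survives when further convex combinations of tails are taken. Suppose that $\Phi_k^\omega(x)$ has been defined, and that it is measurable in $\omega$, $1$-Lipschitz in $x$ and bounded by $\|x\|+kR$. Apply the preceding fact to the integrals in \eqref{phi}, for each $x$ in a countable dense subset of $Y$, and diagonalize. By the Lipschitz condition, this defines $\Phi^\omega_{k+1}$ on all of $Y$, with the corresponding properties. A last diagonalization over $k$ gives $(\nu_n^\omega)$.

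Fix $n$, $M$ and $l_1,\dots,l_M\geq n$. Let $t_1,\dots,t_M$ be uniform random points of $\Delta$ and $\theta_1,\dots,\theta_M$ random signs, all independent. For $I\in\DD_n$, let $N_I$ count the points $t_m$ lying in $I$. Deleting terms from a sum with random signs does not increase its expected norm. Using this at each $\omega$, we get
\begin{align*}
\int_\Omega\int\|y_1+\dots+y_M\|\,d\tau^\omega_{l_1}\cdots d\tau^\omega_{l_M}\,d\lambda
&\leq\EE\Big\|\sum_{m=1}^M\theta_mx_{I_{l_m}(t_m)}\Big\|_{L^1(\lambda,X)}\\
&\leq M\rho_n(C)+\sum_{I\in\DD_n}\EE|N_I-2^{-n}M|\\
&\leq M\rho_n(C)+\sqrt{2^nM}.
\end{align*}
The second inequality holds because the sum belongs to $\sum_IN_IC_I$, and the third because $N_I$ has variance at most $2^{-n}M$. By multilinearity, the final bound also holds with $\nu^\omega_{l_m}$ in place of $\tau^\omega_{l_m}$. Letting $l_M,\dots,l_1$ tend to infinity in this order, we obtain
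$$\int\Phi^\omega_M(0)\,d\lambda\leq M\rho_n(C)+\sqrt{2^nM}.$$
By Fatou's lemma, $\liminf_M\Phi_M^\omega(0)/M=0$ for almost every $\omega$. Lemma \ref{tight} and bounded convergence now give $\iint d(y,F_n)\,d\nu_n^\omega\,d\lambda\to0$. However, this integral is at least $\beta\eps$, since $d(\cdot,F_n)\geq d(\cdot,F_l)$ for $l\geq n$. The Claim is proved.

For each $I\in\DD$, $R\in\N$ and rational $\eps>0$, fix a space $F$ which works for $C_I$ as in the Claim, if there is one. These spaces span a separable closed subspace $Z$. Consider the functionals $x\mapsto\int_Az^\ast x\,d\lambda$, where $A$ runs through a dense subset of the measure algebra of least cardinality and $z^\ast$ through a countable subset of $X^\ast$ separating the points of $Z$. They form a set $H$ of size less than $\kappa$ which separates the points of $L^1(\lambda,Z)$.

By Lemma \ref{few}, almost every $t\in\Delta$ lies outside $\bigcup_{x^\ast\in H}S(x^\ast C)$, satisfies the conclusion of Theorem \ref{ui}, and satisfies the Claim for all $R\in\N$ and all rational $\eps>0$. Fix such a point. Let $t_n\in I_n(t)$ and $x_n=f(t_n)-f(t)$.

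Given a rational $0<\eps<1$, uniform integrability yields $R$ with $\|x_n-x_n^R\|\leq\eps$ for all $n$. By the Claim, there is a finite-dimensional $F\subset Z$ such that, for large $n$, $x_n$ is within $3\eps$ of the set of functions with values in $(2R+1)B_F$. This set is weakly compact in $L^1(\lambda,Z)$. Hence $\{x_n\}$ is relatively weakly compact, by Grothendieck's lemma \cite[Chapter XIII, Lemma 2]{Diestel}, and its weak cluster points lie in $L^1(\lambda,Z)$. They are annihilated by $H$, so they are zero. Thus $f$ is weakly continuous at $t$, which settles the case $p=1$.

Finally, let $p>1$ and let $q$ be the conjugate exponent. For each $\varphi\in L^p(\lambda,X)^\ast$ there is $0\leq h\in L^q(\lambda)$ with $|\varphi(x)|\leq\int h(\omega)\|x(\omega)\|\,d\lambda$ for all $x$ (see \cite[Section 1.5]{CM}). So $\varphi$ is the norm limit of the functionals $x\mapsto\varphi(\chi_{\{h\leq m\}}x)$, which are continuous for the $L^1$ norm. A bounded function into $L^p(\lambda,X)$ is therefore weakly continuous wherever it is weakly continuous as a function into $L^1(\lambda,X)$. The result follows from the case $p=1$.
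\end{proof}

The case $X=\R$, $p=1$ closes the gap between the two bounds of \cite[Theorem 2.12]{MC}. It also turns the sufficient condition of \cite[Corollary 2.15]{MC} into a characterization.

\begin{CORO}
For a compact Hausdorff space $K$, the space $\mathcal C(K)^\ast$ has the WLP if and only if $\dens(L^1(\lambda))<\nonSN$ for every Radon probability $\lambda$ on $K$.
\end{CORO}

\begin{proof}
The space $\mathcal C(K)^\ast$ contains each of these spaces $L^1(\lambda)$. It is the $\ell_1$-sum of those which come from a maximal family of mutually singular Radon probabilities. Apply Theorems \ref{main} and \ref{bochneryes}.
\end{proof}

\end{document}
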